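\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\eps}{\varepsilon}

\title{The Approximability of Minimizing Local Extrema\\ in Imprecise Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An imprecise terrain is a triangulation with an interval of possible heights at each of its $n$ vertices. Gray, Kammer, L\"offler and Silveira showed that choosing the heights so as to minimize the number of local extrema is NP-hard to approximate within a factor of order $\log\log n$. We raise this factor to $n^{1-\eps}$, for every $\eps>0$. It is even NP-hard to tell whether one minimum and one maximum suffice or more than $n^{1-\eps}$ extrema are unavoidable. This holds for terrains of bounded degree with three types of intervals, and also for intervals of equal length in general position.

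We also give an algorithm that comes within an additive term $n/k$ of the optimum in $k^{O(k)}n^{O(1)}$ time, on every terrain. It yields the factor $O(n\log\log n/\log n)$ in polynomial time. Unless 3-SAT with $m$ clauses can be solved in $2^{O(m^{1-\delta})}$ time for some $\delta>0$, the factor $n/(\log n)^{1+\eps}$ is impossible in polynomial time. Under the same assumption we determine the exponent of the time needed for every factor $n^{1-\alpha}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Elevation data is commonly stored as a triangulation of a planar point set, with a height at each point and linear interpolation on the triangles. Measurement errors give such a surface pits and peaks that the real landscape does not have, and these disturb computations such as the simulation of water flow. One would like to get rid of them without changing any height by more than its error bound.

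\subsection{Imprecise terrains}

An \emph{imprecise terrain} $T$ consists of a straight-line triangulation $G=(V,E)$ of $n$ points in the plane and an interval $[a_v,b_v]$ for every $v\in V$. A \emph{realization} is a function $h$ with $h(v)\in[a_v,b_v]$ for all $v$. A \emph{plateau} of $h$ is a maximal connected set of vertices of equal height. It is a \emph{local minimum} if it has no lower neighbor, and a \emph{local maximum} if it has no higher neighbor. We write $\ex(G,h)$ for the number of local minima plus the number of local maxima.

The \emph{minimizing-extrema} problem asks for a realization that minimizes $\ex(G,h)$. We denote the minimum by $\opt(T)$. Every realization has between $2$ and $n$ extrema, so the approximation factor $n/2$ is trivial.

\subsection{Previous work}

The problem was introduced by Gray, Kammer, L\"offler and Silveira~\cite{gkls}. They minimize the number of minima alone in $O(n\log n)$ time. For minima and maxima together, they reduce from \textsc{Set Cover} to exclude a factor $c\log\log n$, for some $c>0$, unless $\mathrm P=\mathrm{NP}$. They also exclude a factor $o(\log n)$ unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{O(\log\log n)})$. Finally, they relate terrains with few types of intervals to \textsc{2-Disjoint Connected Subgraphs}, which they prove NP-hard on planar graphs. Their main open question is whether any algorithmic result for minimizing-extrema is possible.

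Lubiw and Stroud~\cite{ls} later gave a polynomial-time algorithm for the special case of a triangulated polygon. Bauer, Lange and Wardetzky~\cite{blw} solve a related problem for discrete Morse functions efficiently when the error bound is uniform. There the result does not have to be linear on the given triangles. We know of no hardness result stronger than those of~\cite{gkls}, and of no earlier approximation factor $o(n)$ for general terrains.

\subsection{Results}

In Section~\ref{sec:alg} we compute a realization with at most $\opt(T)+n/k$ extrema in $k^{O(k)}n^{O(1)}$ time (Theorem~\ref{thm:alg}). This gives a polynomial-time $O(n\log\log n/\log n)$-approximation. The algorithm uses Baker's layering technique~\cite{baker}. Applied directly, that technique takes $n^{O(k)}$ time, because a vertex can have $n$ relevant heights. The new step reduces the number of heights per vertex to $O(k^3\log^2 n)$.

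In Section~\ref{sec:hard} we prove our main result: unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time $n^{1-\eps}$-approximation for any $\eps>0$ (Theorem~\ref{thm:main}). The exponent is best possible. In Section~\ref{sec:deg} we show that the result does not depend on coinciding heights or on how flat regions are counted.

In Section~\ref{sec:sat} we locate the threshold more precisely, assuming the Satisfiability Hypothesis of Stearns and Hunt~\cite{sh}. The factor $n/(\log n)^c$ is then achievable in polynomial time for every $c<1$ and for no $c>1$. For $0<\alpha\le1$, the factor $n^{1-\alpha}$ is achievable in $2^{O(n^\tau)}$ time for every $\tau>\min(\alpha,1/2)$ and for no $\tau<\min(\alpha,1/2)$.

All algorithms are deterministic, and comparing two interval ends counts as one step.

\section{Removing extrema approximately}\label{sec:alg}

In this section we apply the definitions above to arbitrary graphs $G$ with intervals at their vertices, and write $\opt(G)$ for the optimum. A plateau that is a whole connected component counts both as a minimum and as a maximum.

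\subsection{Local changes}

Let $D(G,h)$ be the directed graph that has an arc from $u$ to $v$ whenever $uv$ is an edge of $G$ and $h(u)\ge h(v)$.

\begin{lemma}\label{lem:change}
Let $G$ and $G'$ be graphs on the same vertex set, with arbitrary height functions $h$ and $h'$. Suppose that every arc of $D(G,h)$ that is missing from $D(G',h')$ has both ends in a set $X$. Then $\ex(G',h')\le\ex(G,h)+2|X|$.
\end{lemma}

\begin{proof}
The plateaus of $h$ are the strongly connected components of $D(G,h)$, and the local minima are those with no outgoing arc. So the number of local minima is the smallest size of a set $S$ to which every vertex has a directed path. Such a path either survives in $D(G',h')$ or reaches $X$ before its first missing arc. Hence every vertex has a path to $S\cup X$ in $D(G',h')$. Reversing all arcs gives the same bound for maxima.
\end{proof}

Taking $X=\emptyset$, we see that adding edges never increases the number of extrema. Neither does applying a non-decreasing function to all heights. In particular, we may round every height down to the nearest element of $\{a_v:v\in V\}$, which keeps it in its interval. So some optimal realization uses only lower interval ends.

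\subsection{Graphs of small treewidth}

We use the following standard facts; see~\cite[Chapter~7]{book} and~\cite{lt}. A planar graph has a tree decomposition of width $O(\sqrt n)$. The subgraph induced by $j$ consecutive layers of a breadth-first search in a planar graph has one of width $O(j)$. Every tree decomposition can be made \emph{nice} without increasing its width: the root and the leaves have empty bags, every other node introduces a vertex, introduces an edge, forgets a vertex, or joins two equal bags, and each edge is introduced once. All these decompositions can be computed in polynomial time.

\begin{lemma}\label{lem:dp}
Suppose we are given a tree decomposition of $G$ of width $t\ge1$, and a nonempty list of at most $\ell$ heights for every vertex. A choice of heights from the lists with the fewest extrema can be found in $(2\ell t)^{O(t)}n^{O(1)}$ time.
\end{lemma}

\begin{proof}
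Make the decomposition nice. For a node $x$, let $G_x$ consist of the vertices and edges introduced in its subtree. A \emph{state} at $x$ records the heights of the vertices in the bag, their partition according to the plateaus of $G_x$, and two flags for each class. The flags say whether the plateau has a lower neighbor and whether it has a higher neighbor in $G_x$. There are $(2\ell t)^{O(t)}$ states.

A plateau of $G_x$ that avoids the bag is a plateau of $G$, with the same neighbors. For each state we store the smallest possible number of extrema among such plateaus, which we call its cost. States are updated as follows.
\begin{itemize}
\item A new vertex takes any height from its list and forms a class with both flags unset.
\item A new edge between equal heights merges the classes of its ends. A new edge between different heights sets the appropriate flag in each of the two classes.
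\item When the last vertex of a class is forgotten, the number of unset flags of that class is added to the cost.
\item A join combines two states with the same heights, merges overlapping classes, and adds the costs.
\end{itemize}
A merged class has a flag set if one of its parts has. The cost at the root is the optimum, and the heights are recovered by tracing back.
\end{proof}

Let the list of $v$ consist of all lower ends that lie in $[a_v,b_v]$. With $t=O(\sqrt n)$ we obtain an exact algorithm.

\begin{corollary}\label{cor:exact}
The minimizing-extrema problem can be solved in $2^{O(\sqrt n\log n)}$ time.
\end{corollary}

\subsection{Short lists of heights}

An \emph{elimination forest} of $G$ is a rooted forest on $V$ such that every edge of $G$ joins a vertex to one of its ancestors. Its \emph{depth} is the largest number of vertices on a path from a root to a leaf. We count every vertex among its own ancestors and descendants.

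A tree decomposition of width $t\ge1$ yields an elimination forest of depth $O(t\log n)$. To construct it, choose a bag whose removal leaves components with at most half of the vertices each. Arrange the bag as a path, and attach recursively constructed forests for the components below it.

\begin{lemma}\label{lem:lists}
Let $G$ be planar, with a given elimination forest of depth $d$, and let $q\ge1$ be an integer. In time polynomial in $n$ and $q$ we can compute lists $L_v\subseteq[a_v,b_v]$ of size $O(dq)$ such that some choice of heights from the lists has at most $\opt(G)+14dn/q$ extrema.
\end{lemma}

\begin{proof}
Give each vertex $u$ the weight $\deg(u)+1$. The total weight is at most $7n$. Let $V_v$ be the set of descendants of $v$, and let $W_v$ be its weight. Every vertex has at most $d$ ancestors, so $\sum_vW_v\le7dn$.

Sort $V_v$ by lower interval end. For $i=0,\dots,q$, mark the first vertex at which the accumulated weight is at least $iW_v/q$. Let $Q_v$ be the set of lower ends of the marked vertices. Then $\min Q_v\le a_v$. Moreover,
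\begin{equation}\label{eq:quantile}
\text{if an interval $J$ avoids $Q_v$, then $\{u\in V_v:a_u\in J\}$ has weight at most $W_v/q$,}
\end{equation}
because this set is a block of consecutive unmarked vertices. Let $A_v$ be the union of the sets $Q_p$ over all ancestors $p$ of $v$, and put
\[
L_v=\{a_v\}\cup\bigl(A_v\cap[a_v,b_v]\bigr).
\]

Let $h$ be an optimal realization. We first round it down, ignoring the lower ends. Start with $g=h$ and visit all vertices, parents before children. When visiting $v$, let $z=g(v)$ and let $z^-$ be the largest element of $A_v$ that is at most $z$. Set $g(u)=z^-$ for every $u\in V_v$ with $g(u)\in(z^-,z]$.

The value $z^-$ exists. Indeed, either $g(v)$ is still unchanged, and then $z\ge a_v\ge\min Q_v$, or it was set during the visit to an ancestor $p$, and then $z\in A_p\subseteq A_v$. After the visit to $v$ we have $g(v)\in A_v$, and $g(v)$ does not change again.

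We claim that no visit destroys an arc of $D(G,g)$. Let $f$ be the non-decreasing function that maps $(z^-,z]$ to $z^-$ and fixes all other numbers. The proper ancestors of $v$ already have heights in $A_v$, which avoids $(z^-,z]$. So the visit has the same effect as applying $f$ to all descendants \emph{and} all ancestors of $v$. An edge with an end in $V_v$ has both ends among these vertices, so its arcs survive. The other edges are not affected. This proves the claim.

Call $u$ \emph{sunken} if $g(u)<a_u$ at the end. Consider the visit, to some ancestor $v$ of $u$, during which $g(u)$ first drops below $a_u$. Then $a_u$ lies in the interval $(z^-,z]$ of that visit, which avoids $Q_v$. By~\eqref{eq:quantile}, the sunken vertices have total weight at most $\sum_vW_v/q\le7dn/q$. So the set $X$ of sunken vertices and their neighbors has size at most $7dn/q$.

Finally, let $h'(u)=\max(g(u),a_u)$. Since $g\le h$, we have $h'(u)\in L_u$. Every arc of $D(G,h)$ that is missing from $D(G,h')$ has a sunken end, and hence has both ends in $X$. Lemma~\ref{lem:change} gives the bound.
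\end{proof}

\subsection{The approximation algorithm}

\paragraph{Algorithm}
Let $k\ge1$ be an integer. Run a breadth-first search in $G$. For each residue $j$ modulo $24k$, consider the edges that join a layer $i\equiv j$ to layer $i+1$. Delete the smallest of these $24k$ disjoint edge sets, and call the remaining graph $G'$.

Every component of $G'$ lies within $24k$ consecutive layers. We can therefore compute a tree decomposition of $G'$ of width $O(k)$ and an elimination forest of depth $d=O(k\log n)$. Compute the lists of Lemma~\ref{lem:lists} for $G'$ with $q=28dk$. Return the best choice $h$ from these lists, using Lemma~\ref{lem:dp}.

\paragraph{Correctness}
We delete at most $3n/(24k)$ edges, which have at most $n/(4k)$ ends. By Lemma~\ref{lem:change}, $\opt(G')\le\opt(G)+n/(2k)$. Putting the edges back does not increase the number of extrema, so
\[
\ex(G,h)\le\ex(G',h)\le\opt(G')+\frac n{2k}\le\opt(G)+\frac nk.
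\]

\paragraph{Running time}
The lists have size $O(k^3\log^2n)$, so the algorithm takes $(k\log n)^{O(k)}n^{O(1)}$ time. Since $(\ln n)^k\le k!\,e^{\ln n}=k!\,n$, this is $k^{O(k)}n^{O(1)}$. It is polynomial for $k=\lceil\log n/\log\log n\rceil$. As $\opt(T)\ge2$, we have shown the following.

\begin{theorem}\label{thm:alg}
Given an imprecise terrain $T$ with $n$ vertices and an integer $k\ge1$, a realization with at most $\opt(T)+n/k$ local extrema can be computed in $k^{O(k)}n^{O(1)}$ time. In particular, minimizing-extrema can be approximated within a factor $O(n\log\log n/\log n)$ in polynomial time.
\end{theorem}

\section{Hardness of approximation}\label{sec:hard}

We construct terrains whose optimum is exactly two more than the number of clauses that must be violated in a given formula. A satisfiable formula thus gives optimum two, whatever its size. We then create a large gap by taking many copies of the formula.

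\subsection{Two-level terrains}

A \emph{two-level terrain} has \emph{blue} vertices of height $0$, \emph{red} vertices of height $1$, and \emph{white} vertices with interval $[0,1]$. We require at least one blue and one red vertex. A \emph{completion} colors each white vertex red or blue. Its \emph{components} are the connected components of the red subgraph and of the blue subgraph. The following correspondence is due to Gray et al.~\cite{gkls}.

\begin{lemma}\label{lem:color}
The optimum of a two-level terrain is the smallest number of components of a completion.
\end{lemma}

\begin{proof}
A completion gives a realization with heights $0$ and $1$, in which every component is exactly one extremum. Conversely, given a realization, color the vertices above height $1/2$ red and the others blue. A highest plateau in a red component is a local maximum, and a lowest plateau in a blue component is a local minimum.
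\end{proof}

\subsection{From planar monotone formulas to terrains}

A \emph{formula} is a list of clauses, each with two or three literals on distinct variables. Unit clauses are not needed, since $(x)$ can be replaced by $(x\vee z)$ and $(x\vee\neg z)$ for a new variable $z$. Every variable is assumed to occur. We write $\unsat(\varphi)$ for the smallest number of clauses of $\varphi$ violated by an assignment.

A formula is \emph{planar monotone}~\cite{bk} if it comes with a plane drawing of its variable--clause incidence graph of the following kind. The variables lie on the $x$-axis. Each clause is either \emph{positive} (no literal is negated) and lies with its edges above the axis, or \emph{negative} (all literals are negated) and lies with its edges below the axis.

Let $\varphi$ be planar monotone, with $s$ clauses, at least three variables, and at most five occurrences of each variable. We view the drawing on the sphere, with the axis as the equator and the positive clauses in the north. Join consecutive variables along the equator, so that they form a cycle. Subdivide every edge between a clause and a variable by a new vertex, which we call a \emph{port} of the clause. The resulting graph $H$ is shown in Figure~\ref{fig:H}. It arises from a cycle by repeatedly adding a path between two distinct vertices. Hence it is $2$-connected, and every face is bounded by a cycle.

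\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=1.8pt}]
\fill[blue!14] (0,0) rectangle (8,2);
\fill[red!14] (0,0) rectangle (8,-2);
\draw (0,0)--(8,0);
\foreach \i/\x in {1/1,2/3,3/5,4/7} {\node (x\i) at (\x,0) {$x_{\i}$};}
\node[fill=red,inner sep=3pt] (P) at (3,1.6) {};
\node[fill=blue,inner sep=3pt] (N) at (5,-1.6) {};
\foreach \i in {1,2,3} {\draw (P) -- node[pos=.5]{} (x\i);}
\foreach \i in {2,4} {\draw (N) -- node[pos=.5]{} (x\i);}
\end{tikzpicture}
\caption{The graph $H$ for $(x_1\vee x_2\vee x_3)\wedge(\neg x_2\vee\neg x_4)$. The two ends of the equator are joined. The small white vertices are ports. Northern faces receive blue patches and southern faces red ones.}
\label{fig:H}
\end{figure}

In every face of $H$, with boundary $u_1,\dots,u_p$, insert a new cycle $w_1,\dots,w_p$ and join $w_i$ to $u_i$ and $u_{i+1}$, with indices modulo $p$. Triangulate the inside of the new cycle by a zigzag, so that each $w_i$ gets at most two diagonals. We call $\{w_1,\dots,w_p\}$ the \emph{patch} of the face. A patch is connected, and it is adjacent to every vertex on the boundary of its face.

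The colors are as follows.
\begin{itemize}
\item Variables and ports are white.
\item In the north, clauses are red and patches are blue.
\item In the south, clauses are blue and patches are red.
\end{itemize}

The result is a simple triangulation of the sphere. The degrees of $H$ are tripled and patch vertices have degree at most $6$, so the maximum degree is at most $3\cdot7=21$. As $H$ has at most $7s$ vertices and $9s$ edges, the number of vertices is between $s$ and $25s$. Every simple plane triangulation has a straight-line drawing on a grid of polynomial size, which can be computed in polynomial time~\cite{fpp}. Such a drawing gives a two-level terrain $T_\varphi$.

\begin{lemma}\label{lem:exact}
$\opt(T_\varphi)=2+\unsat(\varphi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:color} it suffices to count components. We identify red with true and blue with false.

Consider any completion, and the assignment given by the colors of the variables. Let $C$ be a violated positive clause. The set consisting of $C$ and its ports is adjacent only to northern patches and to the variables of $C$, all of which are blue. So the red component of $C$ stays within this set. In the same way, the blue component of a violated negative clause contains only the clause and some of its ports. These components are all distinct and contain no patch. There is also at least one red and one blue patch. Hence there are at least $2+\unsat(\varphi)$ components.

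Conversely, color the variables according to an optimal assignment. In every satisfied clause, \emph{select} exactly one port that leads to a variable satisfying it. Give the selected ports the color of their clause, and all other ports the opposite color.

We claim that all northern patches lie in one blue component. The faces around a positive clause form a cyclic sequence in which consecutive faces share a port. At most one of these ports is red, so the patches of these faces are connected through the blue ones. Any two northern faces are linked by a sequence of northern faces in which consecutive ones share an edge that is not on the equator. Two faces that share such an edge lie around a common clause. This proves the claim.

The same component contains all blue northern ports and all false variables, since they are adjacent to northern patches. It also contains the selected southern ports, which are adjacent to false variables, and therefore the satisfied negative clauses. The only other blue vertices are the violated negative clauses. Symmetrically, all red vertices except the violated positive clauses lie in one component. So there are at most $2+\unsat(\varphi)$ components.
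\end{proof}

\subsection{Making a formula planar monotone}

Satisfiability of planar monotone formulas is NP-hard~\cite{lich,bk}. We need a version of the reduction that also controls the size, the number of occurrences, and the number of violated clauses. It is assembled from known gadgets, and uses the following two results.
\begin{itemize}
\item There is a fixed formula, the \emph{crossover} of Lichtenstein~\cite{lich}, whose incidence graph can be drawn without crossings in a disk with four variables $x,y,x',y'$ on the boundary in this order. An assignment to these four extends to a satisfying assignment if and only if $x=x'$ and $y=y'$.
\item Every planar graph has a plane drawing with all vertices on the $x$-axis in which the interior of each edge meets the axis in at most one point, where it crosses it. The drawing can be computed in polynomial time~\cite{kw,ddlw}.
\end{itemize}

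\begin{lemma}\label{lem:planar}
For every $r$ there is a constant $c_r>0$ with the following property. Given a formula $\psi$ with $M$ clauses and at most $r$ occurrences of each variable, we can compute in polynomial time a planar monotone formula $\varphi$ with $O(M^2)$ clauses, at least three variables, and at most five occurrences of each variable. If $\psi$ is satisfiable then so is $\varphi$, and in every case $\unsat(\varphi)\ge c_r\,\unsat(\psi)$.
\end{lemma}

\begin{proof}
A \emph{link} between variables $u$ and $v$ is the pair of clauses $(u\vee\neg v)$ and $(\neg u\vee v)$. It can be drawn along any arc from $u$ to $v$. We proceed in three steps. Each of them preserves satisfiability, because the intended values of the new variables satisfy all new clauses.

\emph{Removing crossings.} Draw the incidence graph of $\psi$ with straight edges, no three of which cross in one point. There are $O(M^2)$ crossings, and we put a new crossover at each. An edge from a variable $x$ to a clause $C$ is thereby cut into pieces. Replace each piece except the one at $C$ by a link. In $C$, replace $x$ by the variable at which the last piece starts. This gives a planar formula $\psi_1$.

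Take an assignment for $\psi_1$ and restrict it to the variables of $\psi$. If it violates a clause $C$ of $\psi$, then it violates the new version of $C$, or a clause in a link or crossover along an edge of $C$. Each clause of $\psi_1$ is blamed in this way by at most two clauses of $\psi$. Hence $\unsat(\psi)\le2\,\unsat(\psi_1)$.

\emph{Placing the variables on the axis.} Redraw the incidence graph of $\psi_1$ with all vertices on the axis, as above. Reroute the axis along a small half-circle below each clause, and straighten it again. Now the clauses lie above the axis, and every edge crosses the axis at most twice. Put a new variable at each such crossing, and treat the pieces of the edges as in the first step.

In the resulting formula $\psi_2$, all variables are on the axis, and each clause lies with its edges on one side of it. Each link belongs to one clause of $\psi_1$, so $\unsat(\psi_1)\le\unsat(\psi_2)$. Every variable of $\psi_2$ occurs at most $r'$ times, where $r'$ depends only on $r$.

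\emph{Making the clauses monotone.} Replace every variable $x$, with $p$ occurrences, by consecutive variables $y_1,\dots,y_{2p}$ on the axis. As in~\cite{bk}, force neighbors to differ by a clause $(y_j\vee y_{j+1})$ just above the axis and a clause $(\neg y_j\vee\neg y_{j+1})$ just below it. The odd variables of this chain stand for $x$ and the even ones for $\neg x$.

Number the edges at $x$ from $1$ to $p$, first the upper ones from left to right and then the lower ones from left to right. Attach the $i$th edge to $y_{2i-1}$ or $y_{2i}$. We choose the one that expresses the old literal without negation if the clause is above the axis, and with negation if it is below. This creates no crossings, and each $y_j$ occurs at most five times. Call the result $\varphi$.

Given an assignment for $\varphi$, give each $x$ the value of its $y_1$. If a clause of $\psi_2$ is violated, then so is its new version or a clause in the chain of one of its variables. Each clause of $\varphi$ is blamed at most $r'$ times, so $\unsat(\psi_2)\le r'\,\unsat(\varphi)$.

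The last two steps increase the size by a constant factor. The lemma follows with $c_r=1/(2r')$.
\end{proof}

\subsection{Creating the gap}

\begin{lemma}\label{lem:gap}
Fix $r$. Let $\psi$ be a formula with $M$ clauses and at most $r$ occurrences of each variable, and let $N\ge1$ be an integer. In time polynomial in $M$ and $N$ we can construct a two-level terrain $T$ of maximum degree at most $21$ with $n$ vertices, where $N\le n=O(N+M^2)$. If $\psi$ is satisfiable then $\opt(T)=2$, and in every case
\[
\opt(T)=\Omega\!\left(\frac{\unsat(\psi)}{M^2}\,n\right).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be given by Lemma~\ref{lem:planar}, with $s=O(M^2)$ clauses. Place $K=\lceil N/s\rceil$ copies of $\varphi$, on disjoint sets of variables, next to each other along the axis. This is again a planar monotone formula. Let $T$ be its terrain. Then $Ks\le n\le25Ks$, and Lemma~\ref{lem:exact} gives $\opt(T)=2+K\,\unsat(\varphi)$. This equals $2$ if $\psi$ is satisfiable, and it is always at least $c_r\,\unsat(\psi)\,n/(25s)$.
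\end{proof}

\begin{theorem}\label{thm:main}
For every $\eps>0$, it is NP-hard to distinguish imprecise terrains $T$ on $n$ vertices with $\opt(T)=2$ from those with $\opt(T)>2n^{1-\eps}$. Hence minimizing-extrema has no polynomial-time $n^{1-\eps}$-approximation unless $\mathrm P=\mathrm{NP}$. This holds even for two-level terrains of maximum degree at most $21$.
\end{theorem}

\begin{proof}
Satisfiability is NP-hard for formulas with at most four occurrences of each variable~\cite{tovey}. Apply Lemma~\ref{lem:gap} with $N=M^{\lceil3/\eps\rceil}$, so that $M^2\le n^{2\eps/3}$. If $\psi$ is satisfiable, then $\opt(T)=2$. Otherwise $\opt(T)=\Omega(n^{1-2\eps/3})$, which exceeds $2n^{1-\eps}$ once $M$ is large enough.
\end{proof}

By Lemma~\ref{lem:color}, this also strengthens the results of~\cite{gkls} on splitting graphs. Recall that \textsc{2-Disjoint Connected Subgraphs} asks whether there is a completion with one red and one blue component.

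\begin{corollary}
On planar triangulations of maximum degree at most $21$, \textsc{2-Disjoint Connected Subgraphs} is NP-hard, and the smallest number of components of a completion is NP-hard to approximate within $n^{1-\eps}$.
\end{corollary}

\section{Avoiding degenerate heights}\label{sec:deg}

The terrains of Section~\ref{sec:hard} have many equal interval ends, and their optimal realizations have large flat regions. Neither feature is needed.

Let $T$ be one of these terrains, and choose distinct numbers $\delta_v\in(0,1/4)$ for its vertices. Give $v$ the interval $[0,3]$ if it is blue, $[2,5]$ if it is white, and $[4,7]$ if it is red, in each case shifted up by $\delta_v$. In the resulting terrain $T'$, all intervals have length $3$ and all $2n$ interval ends are distinct. Blue vertices always lie below height $7/2$ and red vertices above it. The proof of Lemma~\ref{lem:color}, with $7/2$ in place of $1/2$, therefore shows that $\opt(T')\ge\opt(T)$.

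Now suppose that $\opt(T)=2$, and let $B$ and $R$ be the blue and the red component of an optimal completion. Contract $R$ to a single vertex $t$. The resulting graph is $2$-connected. Indeed, deleting $t$ leaves the connected graph $G[B]$, and deleting $v\in B$ leaves a contraction of the connected graph $G-v$.

For every edge $st$ of a $2$-connected graph, the vertices can be ordered from $s$ to $t$ so that every other vertex has both an earlier and a later neighbor~\cite{lec}. Take such an order for some neighbor $s$ of $t$. Following it, give the vertices of $B$ increasing heights in $(9/4,3)$. Symmetrically, contract $B$ and give the vertices of $R$ decreasing heights in $(17/4,5)$. This is a realization of $T'$. Every vertex of $B$ has a higher neighbor, and every vertex of $B$ other than $s$ has a lower one. The symmetric statement holds for $R$. So there is exactly one minimum and one maximum, and we conclude:

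\begin{theorem}\label{thm:general}
Let $\eps>0$. Consider imprecise terrains of maximum degree at most $21$ whose intervals have equal length and pairwise distinct ends. It is NP-hard to distinguish those that have a realization with pairwise distinct heights and two extrema from those in which every realization has more than $2n^{1-\eps}$ extrema.
\end{theorem}

Gray et al.\ also consider counting every \emph{vertex} without a lower neighbor as a minimum. Counting minima and maxima in this way never gives a smaller number, and it gives the same number when all heights are distinct. So Theorem~\ref{thm:general} holds for that convention too.

\section{Relation to the time complexity of 3-SAT}\label{sec:sat}

Theorems~\ref{thm:alg} and~\ref{thm:main} leave open the factors between $n^{1-\eps}$ and roughly $n/\log n$. They also do not say how much time the smaller factors require. Both questions turn out to depend on how fast 3-SAT can be solved.

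\subsection{Matching lower bounds}

We use the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{sh}, in the following equivalent form~\cite[Lemma~2.1]{mit}: there is no $\delta>0$ such that 3-SAT with $m$ clauses can be solved in $2^{O(m^{1-\delta})}$ time. It is weaker than the Exponential Time Hypothesis, and it is consistent with the recently announced refutations of the latter; see~\cite{mit}.

We also use the PCP theorem of nearly linear size~\cite{bs,dinur}, followed by the linear-size reduction to bounded occurrences~\cite{py}. Together they give constants $r,e,\gamma>0$ and a polynomial-time algorithm that maps a 3-SAT instance with $m$ clauses to a formula $\psi$ with $M=O(m\log^em)$ clauses and at most $r$ occurrences of each variable. If the instance is satisfiable then so is $\psi$, and otherwise $\unsat(\psi)\ge\gamma M$. The idea of combining short PCPs with planarization is due to Marx~\cite{marx}; see~\cite{cko} for recent related lower bounds.

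Apply Lemma~\ref{lem:gap} to $\psi$. For any $N$ we obtain a terrain $T$ with $N\le n=O(N+m^2\log^{2e}m)$ such that
\begin{equation}\label{eq:gap}
\opt(T)=2\ \text{ if the instance is satisfiable,}\qquad
\opt(T)=\Omega\!\left(\frac{n}{m\log^em}\right)\ \text{ otherwise.}
\end{equation}
For large $m$, an approximation with factor $O(n/m^{1+\eta})$, for any constant $\eta>0$, tells these two cases apart.

\begin{theorem}\label{thm:sh}
Assume SH. Then the following hold, even for two-level terrains of maximum degree at most $21$.
\begin{enumerate}
\item[(a)] For no $c>1$ can minimizing-extrema be approximated within $O(n/(\log n)^c)$ in polynomial time.
\item[(b)] For no $0<\alpha\le1$ and $0<\tau<\min(\alpha,1/2)$ can it be approximated within $O(n^{1-\alpha})$ in $2^{O(n^\tau)}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), choose a rational $\beta$ with $1/c<\beta<1$ and let $N=2^{\lceil m^\beta\rceil}$. Then $n=O(N)$ and $(\log n)^c\ge m^{\beta c}$. Since $\beta c>1$, the assumed algorithm distinguishes the cases in~\eqref{eq:gap}. This solves 3-SAT in $2^{O(m^\beta)}$ time, contradicting SH.

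For (b), we may assume that $\alpha\le1/2$, because decreasing $\alpha$ only weakens the guarantee. Choose a rational $\lambda$ with $1/\alpha<\lambda<1/\tau$ and let $N=\lceil m^\lambda\rceil$. As $\lambda>2$, we have $n=O(N)$. Moreover, $n^\alpha\ge m^{\lambda\alpha}$ and $\lambda\alpha>1$, so the algorithm again distinguishes the cases in~\eqref{eq:gap}. This solves 3-SAT in $2^{O(m^{\lambda\tau})}$ time, with $\lambda\tau<1$.
\end{proof}

Both bounds are tight. Theorem~\ref{thm:alg} gives the factor $O(n/(\log n)^c)$ in polynomial time for every $c<1$. With $k=\lceil n^\alpha\rceil$ it gives the factor $n^{1-\alpha}$ in $2^{O(n^\alpha\log n)}$ time, for $\alpha\le1/2$. For larger $\alpha$, Corollary~\ref{cor:exact} finds the optimum in $2^{O(\sqrt n\log n)}$ time.

\subsection{A converse for bounded degree}

For terrains of bounded degree, a bound like Theorem~\ref{thm:sh}(a) cannot hold unless 3-SAT requires time $2^{m^{\Omega(1)}}$.

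\begin{theorem}
Fix $\Delta\ge21$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $c$, minimizing-extrema on terrains of maximum degree at most $\Delta$ can be approximated within $O(n/(\log n)^c)$ in polynomial time.
\item[(ii)] For every $\beta>0$, 3-SAT with $m$ clauses can be solved in $2^{O(m^\beta)}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:sh}(a), with $c>1/\beta$, shows that (i) implies (ii).

Assume (ii), let $c\ge1$, and put $k=\lceil(\log n)^c\rceil$. In a planar graph one can find, in polynomial time, $O(n/k)$ vertices whose removal leaves components with at most $k^2$ vertices~\cite{lt}. Delete the $O(n/k)$ edges incident to these vertices. By Lemma~\ref{lem:change}, optimal solutions for the components together form a realization of $T$ with at most $\opt(T)+O(n/k)$ extrema.

Within a component only the order of the interval ends matters, and only lower ends are needed as heights. So each component is an NP optimization problem on $k^{O(1)}$ bits. It can be solved with $k^{O(1)}$ queries to 3-SAT, each with $O(k^a)$ clauses for an absolute constant $a$. By (ii) with $\beta=1/(ac)$, each query takes $n^{O(1)}$ time.
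\end{proof}

\section{Discussion}

Minimizing the number of local minima is easy~\cite{gkls}, but for minima and maxima together no polynomial-time algorithm improves on the trivial factor by a power of $n$, unless $\mathrm P=\mathrm{NP}$. Bounded degree, a uniform error bound and general position do not help. What can be gained is essentially a factor $\log n$, and under SH no more.

Our bounds for polynomial time still differ by a factor $(\log n)^{o(1)}$. In particular, we do not know whether the factor $O(n/\log n)$ is achievable for all terrains. Our reduction also makes no attempt to produce well-shaped triangles. It would be interesting to know whether the same bounds hold for Delaunay triangulations or for regular grids.

\end{document}
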